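\documentclass[pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\ket#1{|#1\rangle}
\def\tr{\mathrm{Tr}}
\def\F{\mathbb{F}}
\def\eps{\epsilon}
\def\QED{\hfill$\square$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Quantum digital signatures of optimal length without quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum digital signatures let a recipient check a message on his own and pass it on, with security that needs no computational assumption. The number of pulses spent per signature has fallen by many orders of magnitude since the first realization without quantum memory~\cite{Collins}. It has not been known how far it can fall, or whether the best rate is reached by quantum key distribution followed by a classical scheme. We answer both questions for one sender and two recipients. Over single-photon links of transmittance $\eta$, signing many messages at security level $\eps$ takes $[\log_2(1/\eps)+O(1)]/\eta$ pulses per message on each of the sender's links. No protocol does better. We attain this length, with security against coherent attacks, using photon pairs and no memory if the recipients share a lossless link, and using temporary storage if their link is as lossy as the sender's. To leading order, every scheme built on pairwise secret keys needs twice as many pulses.
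\end{abstract}

\maketitle

A digital signature convinces its recipient of two things: that a message came unaltered from the sender, and that a second recipient will reach the same conclusion. Quantum digital signatures (QDS)~\cite{GC} give these guarantees against adversaries of unlimited computing power. Following a proposal by Dunjko, Wallden and Andersson~\cite{DWA}, Collins \emph{et al.}~\cite{Collins} realized QDS with recipients who store only classical data. In this work we find the least amount of quantum communication that such a scheme can use, and give protocols that reach it. We also show that it cannot be reached by way of quantum key distribution (QKD).

We keep the setting of~\cite{Collins}, with a sender, Alice, and two recipients, Bob and Charlie. Any one of them may be dishonest. In a distribution stage they use quantum links and public discussion to produce classical keys. In a later messaging stage Alice signs messages, and a recipient decides from his own key whether to accept each one. The figure of merit is the signature length $L$, the number of pulses sent over each of Alice's two links. We let one distribution stage serve for $q$ messages of $\ell$ bits each. The security level $\eps$ bounds the probability of forging or repudiation per attempt, and the probability of rejection when all are honest.

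The experiment of~\cite{Collins} required $L=5.1\times10^{13}$ for half a bit at $\eps=10^{-4}$. This length grew as $\eta^{-2}$ with the transmittance $\eta$, and coherent forging was not covered. Later schemes withstand coherent attacks and insecure links~\cite{WDKA,AWKA,YFC}, and hashing reduced the cost of a long message to order $\log(1/\eps)\log\ell$ secret bits~\cite{AAWA,KZF}. The most economical QDS schemes that we know of use one-time universal hashing. They consume three~\cite{Yin} or two~\cite{Li} strings of about $\log(\ell/\eps)$ bits per message, but Bob must exchange keys with Charlie before he can accept anything. A recent multiparty scheme matches the best of its benchmarks when there are three parties~\cite{Grasselli}. Which correlations make signing possible has been characterized~\cite{NPSW}, but we know of no bound on the rate of general QDS protocols. What quantum schemes offer beyond QKD has been asked for some time~\cite{AA,AWA}. The known advantage in noise tolerance~\cite{AWKA} is a comparison between particular protocols.

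Our results are stated in terms of
\begin{equation}\label{nk}
n_\eps=\lfloor\log(1/\eps)\rfloor+1,\qquad \kappa=(1-\eps)\log\frac1{2\eps}-h(\eps),
\end{equation}
where logarithms are binary and $h$ is the binary entropy. We take $\eps\le0.1$, so that $n_\eps$ and $\kappa$ differ by less than three. Let the links carry single-photon qubits, with transmittance $\eta$ for Alice's two links and $\eta_{BC}\geq\eta$ between the recipients. For any fixed $\ell$, and for $q\to\infty$, the least possible length satisfies
\begin{equation}\label{main}
\frac{\kappa}{\eta}\le\frac Lq\le\frac{n_\eps}{\eta}.
\end{equation}
If the links are used only to make pairwise secret keys, it instead satisfies
\begin{equation}\label{mainkey}
\frac{2\kappa}{\eta}\le\frac Lq\le\frac{2n_\eps}{\eta},
\end{equation}
however the keys are processed. A protocol with no quantum memory at all achieves
\begin{equation}\label{mainpair}
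\frac Lq\to\frac{n_\eps}{\eta\,\eta_{BC}\,[1-h(e_X)-h(2e_Z)]},
\end{equation}
where $e_X$ and $e_Z$ are its error rates in two bases. This reaches the upper value in Eq.~(\ref{main}) when there is no noise and $\eta_{BC}=1$. The lower value applies even if the recipients have unlimited quantum communication with each other. All proofs are in Appendix~\ref{Supp}.

The protocols first make a \emph{zero-sum key}: random strings $a,b,c$ with $a+b+c=0$, of which each party knows only his or her own. This is the correlation produced in quantum secret sharing~\cite{HBB,HK}, and it is also used in~\cite{Yin}. We read the strings as polynomials. Bob and Charlie each announce the values of their polynomials at a point that is hidden from Alice. Each recipient thereby learns Alice's polynomials at one point, while Alice learns nothing about the points. A signature is a polynomial, which a recipient checks at his own point. Checks of this kind are classical~\cite{RB,DFY,HSZI}, as is the reuse of a hash key under fresh pads~\cite{WC}. Here they need no trusted dealer and no encrypted messages, and cost $2n_\eps$ zero-sum bits per signature.

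Pairwise secret keys give one zero-sum bit for each secret bit on each link. Entanglement gives two. In the first method, each recipient in turn emits photon pairs with a random relative phase, sending one photon to Alice and one to the other recipient. Both photons are measured on arrival. In the second, the parties store one entangled pair on each side of their triangle, and each makes a Bell measurement on the two qubits in his or her laboratory. Both arrangements come from secret sharing~\cite{KKI,ChenLo,Cabello,ZM}. We prove that they give the form of secrecy needed here, whichever party is dishonest.

Our main contribution is to show that the resulting lengths are optimal. A signature has to carry about $\log(1/\eps)$ fresh bits of correlation with Bob's key, and as many again with Charlie's key once Bob's is known. For classical codes with given keys, this counting is due to Johansson~\cite{Johansson} (see also~\cite{Maurer}). We extend it to adversaries with quantum side information, and bound the total correlation by the entanglement that Alice's links can carry. With pairwise keys there is a further obstruction. Bob knows everything that his key with Alice conveys, so that key contributes to neither amount, and her key with Charlie must supply both. The same holds with the recipients exchanged. A qubit on either link, in contrast, protects against both recipients at once. This is the origin of the factor of two.

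\begin{table}[h]
\begin{tabular}{lcc}
\hline\hline
Scheme & Recipient decides alone & $\eta L/q$\\
\hline
One-time hashing with QKD~\cite{Yin} & no & 165\\
Division hashing with QKD~\cite{Li} & no & about 100\\
This work, with QKD & yes & 68\\
Limit for any scheme using pairwise keys & yes & $\ge64.4$\\
This work, with entanglement & yes & 34\\
Limit for any scheme & yes & $\ge32.2$\\
\hline\hline
\end{tabular}
\caption{\label{tab}Qubits that must get through each of Alice's links per message, for $\eps=10^{-10}$, $\ell=10^6$, no noise and many messages. The entries are calculated from formulas. The first two would be halved if those schemes used our zero-sum keys, and would still exceed 34.}
\end{table}

Table~\ref{tab} compares the schemes at $\eps=10^{-10}$. At this level the protocol without memory beats every key-based scheme once $\eta_{BC}>0.53$. With error rates of 1\% it still beats the noiseless key-based limit once $\eta_{BC}>0.68$. At the level $\eps=10^{-4}$ used in~\cite{Collins}, the optimal length per message lies between $12.2/\eta$ and $14/\eta$.

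These figures spread a one-off cost of about $\ell$ qubits per link over many messages. That cost can be traded against the cost per message. For the parameters of Table~\ref{tab}, $q$ messages can be signed with $1925+70q$ qubits per link, not counting those spent on testing. This is below $100q$ from $q=65$ onwards. A single message takes 518, so for a few long messages the interactive schemes remain cheaper. Our lower bounds do not cover interactive verification, where a trusted Charlie could simply check an ordinary authentication tag on Bob's behalf.

In conclusion, we have found the optimal length of three-party QDS to within three received qubits per message, and shown that it is about half of what pairwise keys allow. If the links may carry arbitrary states of light, the separation persists, and we determine the optimum to within a factor of about two. Closing that gap is an open problem, as is the case of more recipients. Our analysis is theoretical and assumes sources that emit one pair at a time. An experiment with down-conversion sources would also need to account for multiple pairs.

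\appendix
\section{Supplementary Material}\label{Supp}

\subsection{Introduction}

We first fix the assumptions and describe the protocol, including the two quantum methods for making a zero-sum key. We then define security, collect the inequalities that we use, and treat repudiation, forging and robustness in turn. The lower bounds follow, and the last section derives Eqs.~(\ref{main})--(\ref{mainpair}). Strings are added bitwise modulo 2. The symbols $H(\cdot|\cdot)$ and $I(\cdot\,;\cdot|\cdot)$ denote von Neumann conditional entropy and mutual information.

\subsection{Setting and assumptions}

Each pair of parties has a quantum link that may be used in either direction. An \emph{erasure link} delivers a qubit with probability $\eta$, and otherwise the vacuum. A \emph{pure-loss link} passes an optical mode through a beam splitter of transmittance $\eta$. All loss, including detector inefficiency, is assigned to the links. The dishonest party controls all three links and has unlimited quantum memory, but has no access to the other laboratories.

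In our protocols, honest devices prepare the stated states exactly. They receive either a qubit or the vacuum, and detection does not depend on the basis. In the lower bounds, honest parties may perform any operations on systems of finite dimension, with an arbitrarily large photon-number cutoff.

As in QKD, classical messages in the distribution stage are public and authenticated, and the parties may share $o(q)$ secret bits in advance. Our protocols need no broadcast channel. Each announcement goes to both other parties, who compare copies and abort if they differ. At the end Alice tells the recipients whether she has aborted, and they then tell each other. A recipient who hears of an abort also aborts, and a party who has aborted signs and accepts nothing. An attack can therefore succeed only if neither honest party aborts.

\subsection{Protocol outline}

Consider a procedure that gives $M$-bit strings $a,b,c$ to Alice, Bob and Charlie. When one party is dishonest, call the other two $Q$ and $R$, with $R$ a recipient, and call their strings $k_Q$ and $k_R$. Let $E$ be everything that the dishonest party holds, including the announcements. We call the procedure a \emph{$\delta$-secure zero-sum key} if the following holds for every attack by any one party. The subnormalized state of $k_Qk_RE$, for the event that neither $Q$ nor $R$ aborts, is within $\delta$ in trace norm of a subnormalized state in which
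\begin{equation}\label{ideal}
k_R\ \text{is uniform and independent of}\ (k_Q+k_R,\,E).
\end{equation}
That $a+b+c=0$ in an honest run is treated under robustness.

Property (\ref{ideal}) is equivalent to invariance under adding any fixed string to both $k_Q$ and $k_R$. Three independent secret keys $S_{AB},S_{AC},S_{BC}$ therefore give $\delta=0$, through
\begin{equation}\label{fromkeys}
a=S_{AB}+S_{AC},\qquad b=S_{AB}+S_{BC},\qquad c=S_{AC}+S_{BC}.
\end{equation}
If two keys are made in succession and concatenated, their errors add. To see this, replace first the one and then the other by its ideal version, and average over shifts of the first, which does not increase the distance.

The signature scheme has positive integer parameters $n,k,D$, and works over the field $\F$ with $2^n$ elements. Distinct messages $m$ are encoded as distinct homogeneous polynomials $f_m$ of degree $D$ in $k$ variables, the zero polynomial included. The message length and the length of the zero-sum key satisfy
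\begin{equation}\label{sizes}
\ell\le n\binom{k+D-1}{D},\qquad M=n\,[\,2k+q(D+1)\,].
\end{equation}
An $M$-bit string $x$ is read as a list of polynomials in one variable $Y$, of which $k$ have degree at most 1 and $q$ have degree at most $D$. We write $x(z)\in\F^{k+q}$ for their values at $z\in\F$. The polynomials in Alice's string $a$ are the \emph{hash key} $g=(g_1,\dots,g_k)$ and the \emph{pads} $\pi_1,\dots,\pi_q$.

\begin{itemize}
\item[] \textit{Distribution stage}
\begin{enumerate}
\item The parties make a $\delta$-secure zero-sum key of $M$ bits.
\item Bob and Charlie use $n$ pre-shared secret bits as a uniform element $y_B\in\F$, and set $y_C=y_B+1$.
\item Bob announces $b(y_C)$, and Charlie announces $c(y_B)$.
\item Alice stores $a$. Bob stores $y_B$ and the list $b(y_B)+c(y_B)$. Charlie stores $y_C$ and the list $b(y_C)+c(y_C)$.
\end{enumerate}
\item[] \textit{Messaging stage}
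\begin{enumerate}
\item Alice uses each serial number $j\le q$ once. To sign $m$ she sends $(j,m,\sigma)$, where
\begin{equation}\label{sign}
\sigma(Y)=\pi_j(Y)+f_m\big(g_1(Y),\dots,g_k(Y)\big).
\end{equation}
\item A recipient with point $z$ and list $(\gamma_1,\dots,\gamma_k,\omega_1,\dots,\omega_q)$ accepts if $\deg\sigma\le D$ and
\begin{equation}\label{check}
\sigma(z)=\omega_j+f_m(\gamma_1,\dots,\gamma_k).
\end{equation}
\item He may forward the triple to the other recipient, who applies the same rule with his own data.
\end{enumerate}
\end{itemize}

\subsection{The photon-pair method}

Fix a probability $p>0$ and integers $N,t,w$, with $w\ge1$ and $0\le t\le p^2w$. Fix also public binary matrices $J$, of size $r\times N$, and $G$, of size $M\times N$, such that for all row vectors $\alpha\neq0$ and $\alpha'$,
\begin{equation}\label{distance}
\alpha G+\alpha'J\ \text{has Hamming weight greater than}\ 2w.
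\end{equation}
For any $J$, such a $G$ exists if $4w\le N$ and
\begin{equation}\label{GV}
M<N[1-h(2w/N)]-r.
\end{equation}
Indeed, for a random $G$ each of these fewer than $2^{M+r}$ vectors is uniform, and has weight at most $2w$ with probability at most $2^{-N[1-h(2w/N)]}$.

With Bob as the source, the steps are as follows.
\begin{enumerate}
\item In each of $L$ rounds, every party independently picks the basis $Z$ with probability $p$, and otherwise $X$. Bob picks a random bit $\mu$. He emits $\ket{\mu\mu}$ if his basis is $Z$, and $(\ket{00}+(-1)^\mu\ket{11})/\sqrt2$ if it is $X$. One photon goes to Alice and one to Charlie, who measure in their bases.
\item Alice and Charlie announce in which rounds they detected a photon. Rounds with two detections are retained. Only then are the bases announced.
\item The bits belonging to the $Z$ basis are announced. The parties abort if any two of them both used $Z$ and disagree in more than $t$ retained rounds. They also abort if there are fewer than $N$ retained rounds in which all used $X$. The first $N$ such rounds are the \emph{key rounds}, and give strings $x_A,x_B,x_C$.
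\item Bob announces $Jx_B$ and Charlie announces $Jx_C$. Alice adds $Jx_A$ to these, and from the sum computes an estimate $\hat e$ of $x_A+x_B+x_C$. The outputs are $a=G(x_A+\hat e)$, $b=Gx_B$ and $c=Gx_C$.
\end{enumerate}
The full method runs this once with Bob and once with Charlie as the source. It uses each of Alice's links $L$ times, and the recipients' link $2L$ times.

\begin{lemma}\label{pairs}
Each run gives a $2\sqrt\beta$-secure zero-sum key, where $\beta=\exp[-(p^2w-t)^2/(2p^2w)]$.
\end{lemma}

\emph{Proof.} We use a phase-error argument, in the spirit of~\cite{SP}. An honest source could equally prepare $(\ket{000}+\ket{111})/\sqrt2$, keep one qubit, and measure it later in his basis. An honest receiver could postpone measuring a detected qubit. We may therefore suppose that, once the retained rounds are fixed, $Q$ and $R$ hold one qubit each per retained round, in an arbitrary joint state with the adversary, and only then draw their bases. We postpone their $X$ measurements until the end of step 3, and omit them outside the key rounds.

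Call a round \emph{faulty} if $Z_QZ_R=-1$. These observables commute with everything done from the drawing of the bases to the end of step 3, so their statistics can be found by measuring them first. Each faulty round is then tested independently with probability $p^2$. If there are more than $w$ of them, the test is passed with probability at most $\Pr[\mathrm{Bin}(w,p^2)\le t]\le\beta$, by the Chernoff bound.

Let $\rho$ be the subnormalized state after step 3 is passed, before the $X$ measurements. Let $\Pi$ project onto having at most $w$ faulty key rounds. We have shown that $\tr[(1-\Pi)\rho]\le\beta$, however the dishonest party has influenced the choice of key rounds. By Eq.~(\ref{gentle}) below, we may replace $\rho$ by $\Pi\rho\Pi$ at a cost of $2\sqrt\beta$.

Now make the $X$ measurements, and put $x=x_R$ and $d=x_Q+x_R$. Let $\rho^{x,d}$ be the adversary's subnormalized state for these outcomes. The projector $P_d$ for the outcome $d$ is a function of the observables $X_QX_R$, so it commutes with $\Pi$. For any $N$-bit string $u$,
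\begin{equation}
\sum_x(-1)^{u\cdot x}\rho^{x,d}=\tr_{QR}\big[\Pi X_R^u\Pi\,P_d\,\rho\big].
\end{equation}
The operator $X_R^u$ flips $Z_QZ_R$ at the positions in $u$. Hence $\Pi X_R^u\Pi=0$ if $u$ has weight greater than $2w$. By (\ref{distance}), the sum vanishes for $u=\alpha G+\alpha'J$ whenever $\alpha\ne0$. Fourier inversion in $(\alpha,\alpha')$ shows that $k_R=Gx$ is uniform and independent of $Jx$, $d$ and the adversary's system, taken together.

The honest announcements in step 4 are functions of $Jx$ and $d$. If Alice is dishonest, then $k_Q+k_R=Gd$. Otherwise $k_Q+k_R=G(d+\hat e)$, where $\hat e$ is fixed by $Jd$ and the dishonest recipient's announcement. In both cases (\ref{ideal}) follows. \QED

\subsection{The Bell ring}

Here the two ends of each link first store $N=s^2$ pairs, meant to be in the state $(\ket{00}+\ket{11})/\sqrt2$, and abort if they obtain fewer. They check them with the purity test of Barnum \emph{et al.}~\cite{Barnum}. This test uses local operations and public discussion, leaves $N-s$ pairs, and always accepts perfect pairs and leaves them perfect. For any input, the probability that it accepts while the remaining pairs would fail the projection onto $N-s$ perfect pairs is at most $\beta'=2s/(2^s+1)$.

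The remaining pairs are grouped into triangles. In each triangle, every party measures $X\otimes X$ and $Z\otimes Z$ on his or her two qubits, and keeps the two outcome bits secret. For perfect pairs, the three $X\otimes X$ observables multiply to a product of stabilizers of the pairs, and so do the three $Z\otimes Z$ observables. Hence $a+b+c=0$.

\begin{lemma}\label{ring}
The Bell ring gives a $2\sqrt{\beta'}$-secure zero-sum key of $2(N-s)$ bits.
\end{lemma}

\emph{Proof.} By Eq.~(\ref{gentle}), at a cost of $2\sqrt{\beta'}$ we may take the pairs between $Q$ and $R$ to be perfect. Their other qubits may be in any joint state with the adversary. Applying $Z$ to both halves of a perfect pair leaves the total state unchanged, yet flips the $X\otimes X$ outcomes of both $Q$ and $R$ in that triangle. Applying $X$ does the same for the $Z\otimes Z$ outcomes. The state of $k_Qk_RE$ is thus invariant under all common shifts. \QED

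\subsection{Definitions of security}

The following definitions apply to any scheme. They are quantitative, many-message forms of those in~\cite{Collins,AWA}. The distribution stage ends with classical keys $K_A,K_B,K_C$, which include any random numbers used later. The $j$th signature is a function of $K_A$ and the first $j$ messages. Each recipient has an \emph{authentication} test for triples $(j,m,\sigma)$ from Alice, and a \emph{verification} test for forwarded triples. Both depend only on his key and the triple. In our scheme they coincide. A scheme has \emph{security level} $\eps$ if the following hold for every $v\ge1$.
\begin{itemize}
\item \textbf{Security against forging.} A dishonest recipient obtains signatures on messages of his choice and submits at most $v$ triples to the other recipient, in any order, learning each verdict. With probability at most $v\eps$, some triple is verified although Alice has not signed that message under that serial number.
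\item \textbf{Security against repudiation.} A dishonest Alice submits at most $v$ triples, each to a recipient of her choice, who forwards it if he authenticates it. She learns the verdicts. With probability at most $v\eps$, some forwarded triple fails verification.
\item \textbf{Robustness.} If all are honest and the links are undisturbed, then for any messages and any $j$, the $j$th signature passes all the tests with probability at least $1-\eps$.
\end{itemize}
The dishonest party may cheat in both stages and act jointly on all pulses. In the terms of~\cite{Collins}, active and coherent attacks are included. We do not claim composable security.

\subsection{Inequalities}

We use strong subadditivity, data processing, and weak monotonicity, which states that $H(R|E)+H(R|F)\ge0$. We also use the Schwartz--Zippel bound~\cite{Schwartz}: a nonzero polynomial of degree at most $D$ vanishes at a uniform point of $\F^k$ with probability at most $D/2^n$.

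If $\rho$ is subnormalized, $\Pi$ is a projector and $\tr[(1-\Pi)\rho]\le\beta$, then
\begin{equation}\label{gentle}
\|\rho-\Pi\rho\Pi\|_1\le\|(1-\Pi)\rho\|_1+\|\Pi\rho(1-\Pi)\|_1\le2\sqrt\beta,
\end{equation}
by the Cauchy--Schwarz inequality. Finally, we need a strengthening of the Fawzi--Renner theorem~\cite{FR}, due to Brand\~ao \emph{et al.}~\cite{BHOS}.

\begin{lemma}\label{recovery}
For every state $\rho_{SKW}$ of finite-dimensional systems there is a channel $\mathcal R$ from $W$ to $SW$ with the following property. For every measurement, the relative entropy of the outcome distribution on $\rho_{SKW}$ with respect to that on $\mathcal R(\rho_{KW})$ is at most $I(S;K|W)$.
\end{lemma}

Suppose that a test on $SK$ is passed with probability $P\ge1-\eps$. Suppose also that it is passed with probability $P'\le2\eps$ whenever $S$ is replaced by something made from $W$ alone. The binary relative entropy is at least $P\log(1/P')-h(P)$, so Lemma~\ref{recovery} gives
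\begin{equation}\label{test}
I(S;K|W)\ge\kappa.
\end{equation}

\subsection{Security against repudiation}

Let Alice be dishonest. At a cost of $\delta$ in probability, we may assume that $b$ is uniform and independent of $d=b+c$ and of her system. The point $y_B$ is independent of all of these. We give her $d$, which can only help her.

The announcements are $b(y_C)$ and $b(y_B)+d(y_B)$. A uniform polynomial whose degree bound is at least 1 takes independent uniform values at two distinct points. The announcements are therefore uniform for every value of $y_B$, so $y_B$ remains uniform and independent of everything Alice holds. The same is true of $y_C$.

The recipients store $d(y_B)$ and $d(y_C)$. For a submitted triple $(j,m,\sigma)$, let $\sigma^*$ be the polynomial (\ref{sign}) computed from $d$ in place of $a$. If $\sigma=\sigma^*$, both recipients accept. Otherwise the first recipient accepts only if his point is one of the at most $D$ roots of $\sigma-\sigma^*$.

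Consider a modified game in which a triple is accepted exactly when $\sigma=\sigma^*$. Repudiation never occurs in it, and its verdicts are independent of the points. Each submission with $\sigma\neq\sigma^*$ therefore hits such a root with probability at most $D/2^n$. The real game agrees with the modified one until this happens, so
\begin{equation}\label{rep}
P(\mathrm{rep})\le\delta+vD/2^n.
\end{equation}

\subsection{Security against forging}

By symmetry, let Bob be the forger. At a cost of $\delta$, we may assume that $a$ is uniform and independent of $d=a+c$ and of his system, which includes the two points. We give him $d$. Charlie's announcement then tells him exactly $a(y_B)$. Bob may announce any list $\tau$ in place of $b(y_C)$, so Charlie stores
\begin{equation}
a(y_C)+\Delta,\qquad \Delta=d(y_C)+\tau.
\end{equation}
Bob knows the offset $\Delta$. We write $\Delta_0\in\F^k$ for its hash-key part and $\Delta_j$ for its $j$th pad part.

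Given $a(y_B)$, the vector $\gamma=g(y_C)$ is uniform in $\F^k$. Each pad is uniform among the polynomials with the known value at $y_B$, and the pads and $\gamma$ are all independent. Whatever $g$ is, a signature (\ref{sign}) is thus uniform among the polynomials of degree at most $D$ that take the known value $\pi_j(y_B)+f_m(g(y_B))$ at $y_B$. Signatures therefore reveal nothing about $\gamma$ or the unused pads.

Charlie accepts a triple $(j,m',\sigma')$ with $\deg\sigma'\le D$ exactly when
\begin{equation}
\sigma'(y_C)=\pi_j(y_C)+\Delta_j+f_{m'}(\gamma+\Delta_0).
\end{equation}
If Alice has already issued $(j,m,\sigma)$, this condition reads $P(\gamma)=0$, where
\begin{equation}
P(x)=f_{m'}(x+\Delta_0)-f_m(x)+\sigma(y_C)-\sigma'(y_C)+\Delta_j
\end{equation}
is a polynomial known to Bob. Its part of degree $D$ is $f_{m'}-f_m$, so it is nonzero whenever $m'\ne m$. This is why we encode messages as homogeneous polynomials. Top-degree terms protect against a shifted key in a similar way in~\cite{AMD}.

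Consider a modified game in which a triple is accepted exactly when $j$ has been used and $P$ is the zero polynomial. No forgery is accepted in it. Bob can compute its verdicts himself, so $\gamma$ and the unused values $\pi_j(y_C)$ stay uniform given his knowledge. For each submission, the real verdict differs with probability $2^{-n}$ if $j$ is unused, and at most $D/2^n$ otherwise. The two games agree until a verdict differs, so
\begin{equation}\label{for}
P(\mathrm{for})\le\delta+vD/2^n.
\end{equation}

\subsection{Robustness}

If nobody aborts and $a+b+c=0$, the recipients store $a(y_B)$ and $a(y_C)$, and every signature satisfies (\ref{check}). It remains to find how long a zero-sum key can be made with both the failure probability and $\delta$ tending to zero.

Take one run of the photon-pair method over erasure links, with honest rounds independent and identically distributed. Let $e_X<1/2$ be the probability that the three bits of a key round have odd parity. Let $e_Z<1/4$ bound the probability that any two given parties disagree in the $Z$ basis. With $N_0=\eta\,\eta_{BC}L$ and $\xi=L^{-1/8}$, choose
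\begin{equation}
p=L^{-1/4},\quad N=\lfloor(1-\xi)N_0\rfloor,\quad t=\lfloor(e_Z+\xi)p^2N_0\rfloor,\quad w=\lceil(e_Z+2\xi)N_0\rceil.
\end{equation}
Each count of disagreements has mean at most $e_Zp^2N_0$ and standard deviation $O(L^{1/4})$, against a margin of order $L^{3/8}$. The number of retained all-$X$ rounds has mean at least $(1-3p)N_0$ and standard deviation $O(L^{1/2})$, against a margin of order $L^{7/8}$. The abort probability therefore vanishes. Also $\beta=\exp[-\Omega(L^{1/4})]$.

Linear codes achieve the capacity of the binary symmetric channel, so there is a $J$ with $r=N[h(e_X)+o(1)]$ for which $\hat e$ is correct with probability tending to one. By (\ref{GV}), the two runs together give
\begin{equation}\label{Mpair}
M=2\eta\,\eta_{BC}\,[1-h(e_X)-h(2e_Z)]\,L-o(L),
\end{equation}
provided that the bracket is positive.

For the other two methods, let $C(\eta)=\eta$ for an erasure link and $C(\eta)=-\log(1-\eta)$ for a pure-loss link. With public discussion, $C(\eta)$ is the greatest number of entangled pairs, and also of secret bits, that can be made per use with vanishing error. It is additive over such links in parallel~\cite{PLOB}. If $\eta_{BC}\ge\eta$ and each link is used $L$ times, Lemma~\ref{ring} and Eq.~(\ref{fromkeys}) give
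\begin{equation}\label{Mring}
M=2C(\eta)L-o(L)\quad\text{(Bell ring)},\qquad M=C(\eta)L-o(L)\quad\text{(secret keys)}.
\end{equation}

\subsection{Lower bounds on the signature length}

Take any scheme with security level $\eps$. Fix messages $m_1,\dots,m_q$, and let $\Sigma=(\sigma_1,\dots,\sigma_q)$ be their signatures in an honest run, with a dummy value after an abort. Call a system $W$ \emph{exposed} if a dishonest Alice could hold it after the distribution stage, and so could a dishonest Bob. We require the same joint state of $K_AK_BK_CW$ in both cases, with the keys distributed as in an honest run.

\begin{lemma}\label{twotests}
For every exposed $W$, we have $I(\Sigma;K_B|W)\ge q\kappa$ and $I(\Sigma;K_BK_C|W)\ge2q\kappa$.
\end{lemma}

\emph{Proof.} Let $W_j=(W,\sigma_1,\dots,\sigma_{j-1})$. Alice can obtain $W_j$ by computing the earlier signatures, and Bob can obtain it by requesting them. Let $\sigma'$ be made from $W_j$ in any way, and consider the triple $(j,m_j,\sigma')$.

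Bob could submit this triple as a forgery, so Charlie verifies it with probability at most $\eps$. Alice could submit it to Bob, so the probability that Bob authenticates it while Charlie rejects it is at most $\eps$. Hence Bob authenticates it with probability at most $2\eps$. He authenticates the true signature with probability at least $1-\eps$, and Eq.~(\ref{test}) gives $I(\sigma_j;K_B|W_j)\ge\kappa$.

A string made from both $W_j$ and $K_B$ is still available to Bob as a forgery. Applying Eq.~(\ref{test}) to Charlie's test gives $I(\sigma_j;K_C|K_BW_j)\ge\kappa$. Both claims follow by summing over $j$ and using the chain rule. \QED

\subsubsection{Arbitrary quantum protocols}

Write one use of a link as an isometry from its input $S$ to its output $S'$ and an environment in two parts, $E_1$ and $F_1$. Let $\Gamma$ be such that, for every input state,
\begin{equation}\label{Gamma}
H(S'|E_1)+H(S'|F_1)\le2\Gamma.
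\end{equation}
For a pure-loss link, dividing the lost light equally gives $\Gamma=\log[(1+\eta)/(1-\eta)]$~\cite{TGW}. For an erasure link, take
\begin{equation}
\ket x\mapsto\sqrt\eta\,\ket x\ket2\ket2+\sqrt{1-\eta}\,\ket{\mathrm{vac}}\ket x\ket x,\qquad x\in\{0,1\}.
\end{equation}
Each term in (\ref{Gamma}) then equals $\eta H(S)$, so we may take $\Gamma=\eta$ (compare~\cite{GEW}).

\begin{theorem}\label{general}
Suppose that each of Alice's links is used at most $L$ times, and that she shares $k_0$ secret bits with the recipients in advance. Whatever the recipients share with each other,
\begin{equation}
2q\kappa\le L(\Gamma_{AB}+\Gamma_{AC})+k_0.
\end{equation}
\end{theorem}

\emph{Proof.} Let $A$ be Alice's laboratory. Let $R$ now denote both recipients' laboratories, together with their link and its environment. Let $E$ and $F$ collect the parts $E_1$ and $F_1$ from all uses of Alice's links, and let $T$ be the public transcript. We write local operations as isometries, announcements as projective measurements, and pre-shared bits as entangled pairs. For each value of $T$ the state of $AREF$ is then pure, so
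\begin{equation}\label{Phi}
\Phi:=I(A;R|ET)=H(R|ET)+H(R|FT)=H(A|ET)+H(A|FT).
\end{equation}

We follow $\Phi$ through the protocol, as is done for squashed entanglement in~\cite{TGW}. Initially $\Phi=2k_0$, and local isometries do not change it. An announcement by Alice leaves the average state of $REF$ unchanged and adds to the conditioning, so the first sum in (\ref{Phi}) cannot increase. When she sends a pulse, strong subadditivity gives
\begin{equation}
H(RS'|EE_1T)\le H(R|ET)+H(S'|E_1),
\end{equation}
and likewise for $F$. Thus $\Phi$ grows by at most $2\Gamma$. Announcements and pulses from the recipients are treated in the same way, using the second sum. At the end,
\begin{equation}
\Phi\le2L(\Gamma_{AB}+\Gamma_{AC})+2k_0.
\end{equation}

Alice obtains $K_A$ by measuring $A$. Weak monotonicity, applied for each value of $K_A$ and $T$, gives $H(R|K_AET)+H(R|K_AFT)\ge0$. Subtracting this from (\ref{Phi}) and using data processing,
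\begin{equation}
\Phi\ge I(K_A;R|ET)+I(K_A;R|FT)\ge I(\Sigma;K_BK_C|ET)+I(\Sigma;K_BK_C|FT).
\end{equation}
A dishonest party can implement the isometries on the links, keep $E$ or $F$, and otherwise follow the protocol. Both $ET$ and $FT$ are therefore exposed, and Lemma~\ref{twotests} gives $\Phi\ge4q\kappa$. \QED

For pure-loss links, $\Gamma$ exceeds $C(\eta)$ by a factor of at most two. The gap closes for schemes with $H(\Sigma|K_BK_C)=o(q)$, in which the recipients together can reconstruct the signatures. Ours is such a scheme when $D=1$. Indeed, $W=EFT$ is exposed, so $H(\Sigma|W)\ge2q\kappa$. By the Devetak--Winter theorem~\cite{DW}, independent repetitions give Alice and the merged recipients $H(\Sigma|W)-H(\Sigma|K_BK_C)$ secret bits per run. The secret-key capacity then implies $2q\kappa\le2C(\eta)L+o(q)$.

\subsubsection{Protocols based on pairwise keys}

Call a scheme \emph{key-based} if its distribution stage starts from independent uniform secret keys $S_{AB},S_{AC},S_{BC}$, and otherwise uses only private random numbers and public discussion. Encrypted messages are a special case.

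\begin{theorem}\label{keys}
In a key-based scheme, each of the three keys has at least $2q\kappa$ bits.
\end{theorem}

\emph{Proof.} Let $U_A,U_B,U_C$ be the parties' initial data, each consisting of two keys and private random numbers. An announcement $\mu$ is a function of one party's data and the transcript $T$ so far. We use the fact that if $\mu$ is a function of $U$ and $W$, then
\begin{equation}\label{speak}
I(U;V|W\mu)=I(U;V|W)-I(\mu;V|W)\le I(U;V|W).
\end{equation}

Both Alice and Bob know $W=(S_{AB},T)$, so it is exposed. The quantity $I(U_A;U_BU_C|S_{AB}T)$ starts at $H(S_{AC})$, and by (\ref{speak}) it never increases. By Lemma~\ref{twotests} and data processing, it ends at no less than $2q\kappa$. Hence $H(S_{AC})\ge2q\kappa$. Exchanging the recipients gives the same bound for $S_{AB}$.

For the third key, consider
\begin{equation}
\Psi=I(U_A;U_B|S_{AB}T)+I(U_A;U_C|S_{AC}T)+I(U_B;U_C|U_AT).
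\end{equation}
It starts at $H(S_{BC})$. By Lemma~\ref{twotests} and its mirror image, the first two terms each end at no less than $q\kappa$. It remains to show that $\Psi$ never increases.

When Alice speaks, the first two terms do not increase and the third is unchanged. When Bob announces $\mu$, the first does not increase, and by (\ref{speak}) the third falls by exactly $I(\mu;U_C|U_AT)$. Since $S_{AC}$ is part of $U_A$, the second becomes
\begin{equation}
I(U_A;U_C|S_{AC}T\mu)\le I(U_A\mu;U_C|S_{AC}T)=I(U_A;U_C|S_{AC}T)+I(\mu;U_C|U_AT).
\end{equation}
It therefore gains no more than the third loses. Charlie's announcements are symmetric to Bob's. \QED

\subsection{Summary}

By Eqs.~(\ref{rep}) and (\ref{for}), our scheme has security level $\eps$ if $\delta+D/2^n\le\eps$ and an honest distribution stage fails with probability at most $\eps$. Choose $D=1$, $n=n_\eps$ and $k=\lceil\ell/n\rceil$. Then $2^{-n}<\eps$, so both conditions hold for large $L$, and Eq.~(\ref{sizes}) asks for $M=2n_\eps(q+k)$ zero-sum bits. Equations (\ref{Mpair}) and (\ref{Mring}) convert this into a length.

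In the other direction, Theorem~\ref{general} with $k_0=o(q)$ gives $L/q\ge\kappa/\Gamma-o(1)$. In a key-based scheme, $S_{AB}$ and $S_{AC}$ together form a secret key between Alice and the merged recipients. They therefore have at most $2C(\eta)L+o(L)$ bits in all, even if they are made by entanglement swapping through the third party. Theorem~\ref{keys} requires $4q\kappa$. We have proved the following.

\begin{theorem}
Fix $0<\eps\le0.1$ and $\ell\ge1$. Let Alice's links have transmittance $\eta$, let $\eta_{BC}\ge\eta$, and let $q\to\infty$. Up to terms that vanish in this limit, the least length with security level $\eps$ satisfies
\begin{equation}
\frac{\kappa}{\Gamma}\le\frac Lq\le\frac{n_\eps}{C}\quad\text{over all schemes},\qquad
\frac{2\kappa}{C}\le\frac Lq\le\frac{2n_\eps}{C}\quad\text{over key-based schemes}.
\end{equation}
For erasure links $\Gamma=C=\eta$. For pure-loss links $C=-\log(1-\eta)$ and $\Gamma=\log[(1+\eta)/(1-\eta)]\le2C$. Over erasure links, the length in Eq.~(\ref{mainpair}) is achieved without quantum memory.
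\end{theorem}

For $\eps=10^{-10}$ we have $n_\eps=34$ and $\kappa>32.2$, which gives the last four rows of Table~\ref{tab}. The first row is $3\lceil\log(2\ell/\eps)\rceil$, from the forging bound of~\cite{Yin}. The finite examples for $\ell=10^6$ follow from Eq.~(\ref{sizes}), with $M/2$ qubits on each of Alice's links. The choice $(D,n,k)=(3,35,55)$ gives $M/2=1925+70q$, and $(11,37,8)$ gives $M/2=518$ for $q=1$. Both allow $\delta=10^{-11}$.

\end{document}
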